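\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\RP}{{\mathbb R{\rm P}}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tc}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}

\title{Higher topological complexity and the centre of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the higher topological complexity of a duality group $\pi$, for large $r$, by the formula
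$$\tc_r(\pi)=r\cd(\pi)-\rk Z(\pi),$$
where $Z(\pi)$ is the centre. We prove it for all sufficiently deep subgroups of finite index in any linear duality group, and for every residually $p$ duality group with $\cd(\pi/Z(\pi))<\infty$. These groups therefore satisfy the rationality conjecture of Farber and Oprea, and the numerator of the $\tc$-generating function records both the dimension and the rank of the centre. The main tool is a lower bound which allows centralisers of any dimension.

For a fixed $r$ the behaviour is very different. Given $r\ge2$ and $\varepsilon>0$, we construct a map $M\to N$ of degree one between closed aspherical $n$-manifolds with $\tc_r(M)\le(r-1+\varepsilon)n$ and $\tc_r(N)\ge(r-\varepsilon)n$. Thus the monotonicity question of Rudyak and Sarkar has a negative answer for aspherical manifolds, by asymptotically the largest possible margin.
\end{abstract}

\maketitle

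\section{Introduction and statement of the problem}

\subsection{}
A robot with configuration space $X$ is given a list of $r$ states and has to visit them in order. An algorithm for this task chooses a path in $X$ for each list. Such a choice can seldom be made continuously on all of $X^r$, and one asks how many continuous rules are needed. For $r=2$ this number is Farber's topological complexity \cite{Far}. The case of general $r$ is due to Rudyak \cite{Rud}.

\subsection{Sequential topological complexity}
Let $p_r:X^{[0,1]}\to X^r$ evaluate a path at $r\ge 2$ equally spaced times, including $0$ and $1$.

\begin{definition}
The number $\tc_r(X)$ is the least $k$ such that $X^r$ is a union of $k+1$ open sets, over each of which $p_r$ has a continuous section.
\end{definition}

This is a homotopy invariant, so we may write $\tc_r(\pi)$ for $\tc_r(K(\pi,1))$. Throughout, $\pi$ is a non-trivial group with a finite $K(\pi,1)$.

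\subsection{}
By the theorem of Eilenberg and Ganea, the Lusternik--Schnirelmann category of $K(\pi,1)$ is the cohomological dimension $d=\cd(\pi)$. A central problem of the subject, posed by Farber, is to find a comparable algebraic description of topological complexity. Farber and Oprea \cite{FO}, extending \cite{FGLO}, characterised $\tc_r(\pi)$ by equivariant maps into a classifying space. They also asked for which spaces one has
\begin{equation}\label{rec}
\tc_{r+1}(X)=\tc_r(X)+\cat(X)\quad\text{for all large } r,
\end{equation}
and they singled out the case of aspherical spaces. Statement (\ref{rec}) is now called the rationality conjecture. It fails for some finite complexes \cite{FKS}, and it holds for right angled Artin groups \cite{FO}.

For hyperbolic groups other than $\Z$ one has $\tc_r(\pi)=rd$. This was proved by Dranishnikov \cite{Dr2} for $r=2$, following Farber and Mescher \cite{FM}, and by Hughes and Li \cite{HL} for all $r$. These proofs depend on the centralisers being small. The closest general result is the inequality
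\begin{equation}\label{efmo}
\tc_r(\pi)\ge rd-\max_{g\ne1}\cd(C_\pi(g))
\end{equation}
of Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO}. In the opposite direction, Grant \cite{Gr} showed that the centre of $\pi$ gives an upper bound for $\tc_2(\pi)$.

\subsection{}
The right hand side of (\ref{efmo}) drops to $(r-1)d$ as soon as a single centraliser has full dimension. We show that, for a wide class of groups and for large $r$, the only elements that matter are those with finitely many conjugates. The lower bound then meets the upper bound given by the centre, and we obtain a formula for $\tc_r(\pi)$. Our formula concerns large $r$ only. The last theorem of the next section shows how much can go wrong for a fixed $r$.

\section{A formula for $\tc_r(\pi)$}

\subsection{}
Recall that $\pi$ is a {\it duality group} of dimension $d$ if there are a module $D$ and natural isomorphisms
$$H^i(\pi;A)\cong H_{d-i}(\pi;D\otimes A)$$
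for all modules $A$; see \cite[VIII.10]{Br}. Fundamental groups of closed aspherical manifolds are duality groups. So are free groups, braid groups and torsion-free arithmetic groups. The class is closed under extensions and under passing to subgroups of finite index. We write $Z(\pi)$ for the centre and $\rk$ for the torsion-free rank of an abelian group.

\begin{theorem}\label{linear}
Let $\pi\subset\GL_n(F)$ be a duality group of dimension $d$, where $F$ is any field. Then $\pi$ has a subgroup $\pi_0$ of finite index such that every subgroup $\pi'\subset\pi_0$ of finite index satisfies
$$\tc_r(\pi')=rd-\rk Z(\pi')\quad\text{for all } r>\max\{n^2,1\}.$$
\end{theorem}

The next theorem needs neither linearity nor a passage to a subgroup. For a prime $p$, a group is {\it residually $p$} if each non-trivial element survives in a quotient which is a finite $p$-group.

\begin{theorem}\label{resp}
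Let $\pi$ be a residually $p$ duality group of dimension $d$, and suppose that $\cd(\pi/Z(\pi))<\infty$. Then
$$\tc_r(\pi)=rd-\rk Z(\pi)\quad\text{for all } r>\dim H_1(\pi;\F_p).$$
The hypothesis on $\pi/Z(\pi)$ holds if the centre is trivial. If $\pi$ is residually torsion-free nilpotent, then both hypotheses hold, for every $p$.
\end{theorem}

Examples \ref{exthreshold} and \ref{exklein} show that neither the restriction on $r$ nor the hypothesis on $\pi/Z(\pi)$ can be omitted.

\subsection{}
Both theorems rest on the following lower bounds. Let $V(\pi)$ be the normal subgroup consisting of the elements with finitely many conjugates. Since $\pi$ is torsion-free, $V(\pi)$ is abelian by a theorem of B.~H.~Neumann. Its rank is at most $\cd(\pi)$. By a {\it centraliser} we mean the centraliser of a subset.

\begin{theorem}\label{lower}
Let $\pi$ be a duality group of dimension $d$, and let $r\ge2$.
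\begin{itemize}
\item[(a)] If $\pi$ is residually $p$, then $\tc_r(\pi)\ge rd-\rk Z(\pi)$ for $r>\dim H_1(\pi;\F_p)$.
\item[(b)] If $\pi$ has a residually $p$ subgroup of finite index, then $\tc_r(\pi)\ge rd-\rk V(\pi)$ for all large $r$.
\item[(c)] If every chain of proper centralisers in $\pi$ has at most $\ell$ members, then $\tc_r(\pi)\ge rd-\rk V(\pi)$ for $r>\ell$.
\end{itemize}
In particular, in cases {\rm(b)} and {\rm(c)}, if $V(\pi)=1$ then $\tc_r(\pi)=rd$ for all large $r$.
\end{theorem}

The last assertion uses the general bound $\tc_r(\pi)\le\cd(\pi^r)\le rd$.

\subsection{}
Rudyak and Sarkar \cite{RS} asked whether $\tc_2(M)\ge\tc_2(N)$ whenever there is a map $M\to N$ of degree one between closed oriented manifolds. Positive results under hypotheses on dimension and connectivity, including results for $\tc_r$, appear in \cite{RS,Sc}. Aspherical manifolds are a natural test case. Their category equals their dimension $n$, so the corresponding inequality for $\cat$ is trivially true, and
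$$(r-1)n\le\tc_r\le rn .$$
For the groups of Theorem \ref{resp} the inequality does hold when $r$ is large; see Corollary \ref{monotone}. For a fixed $r$, however, a map of degree one can carry $\tc_r$ across almost the whole of this interval.

\begin{theorem}\label{degree}
For every $r\ge2$ and $\varepsilon>0$ there are closed oriented aspherical manifolds $M$ and $N$, of the same dimension $n$, and a map $M\to N$ of degree one, such that
$$\tc_r(M)\le(r-1+\varepsilon)n,\qquad \tc_r(N)\ge(r-\varepsilon)n.$$
\end{theorem}

Theorem \ref{lower} is proved in \S\ref{prlower}, Theorems \ref{linear} and \ref{resp} in \S\ref{secupper}, and Theorem \ref{degree} in \S\ref{secdegree}.

\section{Statement of the main lower bound}

\subsection{}\label{join}
Put $G=\pi^r$ and let $\Delta\subset G$ be the diagonal. We identify the $G$-set $G/\Delta$ with $\pi^{r-1}$, the action being
\begin{equation}\label{action}
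(g_1,\dots,g_r)\cdot(y_2,\dots,y_r)=(g_2y_2g_1^{-1},\dots,g_ry_rg_1^{-1}).
\end{equation}
Let $E_k$ be the join of $k+1$ copies of this set. It is a $(k-1)$-connected simplicial $G$-complex of dimension $k$, and the stabiliser of a simplex fixes that simplex pointwise. We use two results from \cite[\S4]{FO}, in which $X$ is a finite $K(\pi,1)$.
\begin{itemize}
\item[(A)] $\tc_r(\pi)\le k$ if and only if there is a $G$-map $EG\to E_k$.
\item[(B)] $\tc_r(\pi)\le k$ if and only if $X^r$ is covered by $k+1$ open sets $U$ such that, for every base point in $U$, the image of $\pi_1(U)$ in $G$ lies in a conjugate of $\Delta$.
\end{itemize}

\subsection{}
The following statement does not assume duality. If $W$ is a module over a field, $W^*$ denotes its linear dual.

\begin{theorem}\label{main}
Let $\cd(\pi)=d$ and let $\Gamma$ be a normal subgroup of finite index in $\pi$. Let $\Bbbk$ be a field, $W$ a $\Bbbk\Gamma$-module, and $u\in H^d(\Gamma;W^*)$ a nonzero class. Let $\cR$ be a set of subgroups of $\pi$, closed under pairwise intersection, in which every chain has at most $\ell$ members. Suppose that
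\begin{itemize}
\item[(i)] for each $h\in\Gamma-Z(\Gamma)$, the centraliser $C_\pi(h)$ is contained in a member of $\cR$;
\item[(ii)] $u$ restricts to zero on $\Gamma\cap yRy^{-1}$ for all $R\in\cR$ and $y\in\pi$.
\end{itemize}
Then $\tc_r(\pi)\ge rd-\rk Z(\Gamma)$ for all $r\ge2$ with $r>\ell$.
\end{theorem}

The members of $\cR$ need not be centralisers. For residually $p$ groups they will have finite index, and we shall need no information about the dimensions or the lattice of centralisers.

\subsection{Proof of Theorem \ref{lower}}\label{prlower}
The class $u$ comes from the next lemma, a variant of an argument of Strebel \cite{St}.

\begin{lemma}\label{fund}
Let $\Gamma$ be a duality group of dimension $d$ with dualising module $D$, and let $W=D\otimes\F_p$. There is a nonzero class $u\in H^d(\Gamma;W^*)$ which vanishes on every subgroup whose index is infinite or divisible by $p$.
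\end{lemma}

\begin{proof}
For a subgroup $C\subset\Gamma$, Shapiro's lemma and duality give
$$H_d(C;W)\cong H_d(\Gamma;D\otimes\F_p[\Gamma/C])\cong\F_p[\Gamma/C]^\Gamma.$$
Under these isomorphisms the map $H_d(C;W)\to H_d(\Gamma;W)=\F_p$ is the augmentation. If the index of $C$ is infinite, its domain is zero. If the index is finite, its image is spanned by $[\Gamma:C]$. Since $H^d(C;W^*)$ is naturally dual to $H_d(C;W)$, we may take for $u$ a generator of $H^d(\Gamma;W^*)=\F_p$.
\end{proof}

For (a) and (b), choose a residually $p$ normal subgroup $\Gamma$ of finite index, with $\Gamma=\pi$ in case (a). The subgroup $\Phi=[\Gamma,\Gamma]\Gamma^p$ is normal and of finite index in $\pi$. Let $\cR$ be the finite set of subgroups of $\pi$ which contain $\Phi$ but do not contain $\Gamma$. For $R\in\cR$, the index of $\Gamma\cap yRy^{-1}$ in $\Gamma$ is a non-trivial power of $p$. Hence the class of Lemma \ref{fund} satisfies (ii).

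To check (i), let $h\in\Gamma$ and suppose that $C_\pi(h)\Phi\notin\cR$. Then $C_\Gamma(h)\Phi=\Gamma$. By the Burnside basis theorem, $C_\Gamma(h)$ maps onto every finite $p$-quotient of $\Gamma$. So $h$ is central in all these quotients, and therefore $h\in Z(\Gamma)$.

Theorem \ref{main} now gives (b), because $Z(\Gamma)\subset V(\pi)$. In case (a), the set $\cR$ corresponds to the proper subspaces of $H_1(\pi;\F_p)$, so we may take $\ell=\dim H_1(\pi;\F_p)$.

For (c), put $V=V(\pi)$ and $\Gamma=C_\pi(V)$. By the chain condition, $\Gamma$ is the centraliser of a finite subset of $V$, so this normal subgroup has finite index. It follows that $Z(\Gamma)=V$. Take
$$\cR=\{C_\pi(S):\ S\subset\Gamma,\ S\not\subset V\}.$$
Condition (i) is clear. Every member of $\cR$ has infinite index in $\pi$, so Lemma \ref{fund} gives (ii) for any prime $p$. Theorem \ref{main} applies. \qed

\subsection{}
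We also record a consequence for groups without duality.

\begin{corollary}
Let $\cd(\pi)=d$. Suppose that all proper centralisers have cohomological dimension less than $d$, and that every chain of them has at most $\ell$ members. Then $\tc_r(\pi)\ge rd-\rk Z(\pi)$ for all $r\ge2$ with $r>\ell$.
\end{corollary}

\begin{proof}
The $\Z\pi$-module $H^d(\pi;\Z\pi)$ is nonzero and finitely generated, so it is not a divisible torsion group. Hence $W=H^d(\pi;\Bbbk\pi)=H^d(\pi;\Z\pi)\otimes\Bbbk$ is nonzero for some prime field $\Bbbk$. A finite projective resolution of length $d$ identifies $H_d(\pi;W)$ with ${\rm Hom}_{\Bbbk\pi}(W,W)\neq0$. Apply Theorem \ref{main} to $\Gamma=\pi$, any nonzero $u\in H^d(\pi;W^*)$, and the set of proper centralisers.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}
Put $G'=\Gamma^r$ and $K=1\times\Gamma^{r-1}$. Let $u_j$ be the pull-back of $u$ under the $j$-th projection $G'\to\Gamma$. We use the same symbol for its image in the equivariant (Borel) cohomology of any $G'$-space or $K$-space. Choose $z\in H_d(\Gamma;W)$ with $\langle u,z\rangle=1$, and put $W_r=W^{\otimes r}$. The cross product $z_r=z\times\dots\times z\in H_{rd}(G';W_r)$ satisfies
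\begin{equation}\label{pair}
\langle u_1u_2\cdots u_r,\,z_r\rangle=\pm1.
\end{equation}
We shall show that $u_1\cdots u_r$ vanishes on the part of $E_k$ where the stabilisers are not central.

\subsection{The stabilisers}
For a simplex $\sigma$ of $E_k$, let $P(\sigma)\subset\pi$ be the subgroup generated by the elements $y_j^{-1}y'_j$, where $y,y'$ are vertices of $\sigma$ and $2\le j\le r$. By (\ref{action}) we have $P(g\sigma)=g_1P(\sigma)g_1^{-1}$. In particular, $P$ is constant on $K$-orbits.

An element $g\in G$ fixes $\sigma$ exactly when $g_j=y_jg_1y_j^{-1}$ for all vertices $y$ of $\sigma$ and all $j\ge2$. Since $\Gamma$ is normal, the first projection is therefore an isomorphism
\begin{equation}\label{stab}
G'_\sigma\cong C_\Gamma(P(\sigma)).
\end{equation}
This description of the stabilisers goes back to \cite{FM,FGLO}.

Let $S\subset E_k$ consist of the simplices $\sigma$ with $C_\Gamma(P(\sigma))\not\subset Z(\Gamma)$. Passing to a face can only decrease $P(\sigma)$, so $S$ is a $G$-invariant subcomplex.

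\begin{lemma}\label{vanishK}
The product $u_2\cdots u_r$ is zero in the $K$-equivariant cohomology of $S$.
\end{lemma}

\begin{proof}
If $\sigma$ is a simplex of $S$, then $P(\sigma)$ centralises an element of $\Gamma-Z(\Gamma)$. By (i) it lies in a member of $\cR$. The assumptions on $\cR$ show that there is a smallest such member, which we call $R(\sigma)$. The function $R(\sigma)$ is constant on $K$-orbits, and $R(\sigma')\subset R(\sigma)$ when $\sigma'$ is a face of $\sigma$.

Pass to the barycentric subdivision of $S$. For $R\in\cR$, let $O_R$ be the union of the open stars of the barycentres of the simplices $\sigma$ with $R(\sigma)=R$. This is an open $K$-invariant set. Note that the open stars belonging to two simplices meet only if one simplex is a face of the other.

Fix $j\ge2$. If $R(\sigma)=R$, the coset $y_jR$ is the same for all vertices $y$ of $\sigma$. Send the open star belonging to $\sigma$ to this coset. Simplices whose stars meet have a common vertex, so we obtain a locally constant map
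$$O_R\to\pi/R.$$
It is equivariant with respect to the $j$-th projection $K\to\Gamma$. The $\Gamma$-stabilisers of $\pi/R$ are the groups $\Gamma\cap yRy^{-1}$, so $u$ vanishes in $H^d_\Gamma(\pi/R;W^*)$ by (ii). Hence $u_j$ vanishes on $O_R$.

Define the height of $R\in\cR$ as the largest number of members of a chain in $\cR$ with top member $R$. It lies between $1$ and $\ell$. Distinct subgroups $R,R'$ of equal height are incomparable, so $O_R\cap O_{R'}=\emptyset$. Thus $u_j$ vanishes on the disjoint union $O_i$ of all the sets $O_R$ with $R$ of height $i$.

The open sets $O_1,\dots,O_\ell$ cover $S$, and $\ell+1\le r$. Lift $u_{i+1}$ to a class on the pair $(S,O_i)$, for $i=1,\dots,\ell$. The product of these lifts is a class on $(S,S)$. Hence $u_2\cdots u_{\ell+1}=0$.
\end{proof}

\begin{lemma}\label{vanishG}
The product $u_1u_2\cdots u_r$ is zero in the $G'$-equivariant cohomology of $S$.
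\end{lemma}

\begin{proof}
The Borel construction of the $G'$-space $S$ fibres over $B\Gamma$ through the first projection. The fibre is the Borel construction for $K$. By Lemma \ref{vanishK}, the class $u_2\cdots u_r$ has Serre filtration at least $1$. The class $u_1$ comes from the base and has filtration at least $d$. Their product has filtration at least $d+1$, and so it vanishes, because $\cd(\Gamma)=d$.
\end{proof}

\subsection{}
Put $c=\rk Z(\Gamma)$ and $k=\tc_r(\pi)$, and suppose that $k<rd-c$. The equivariant homology of the pair $(E_k,S)$ is computed by a spectral sequence with
$$E^1_{i,j}=\bigoplus_\sigma H_j(G'_\sigma;W_r),$$
where $\sigma$ runs over the orbits of $i$-simplices not in $S$; see \cite[VII.7]{Br}. By (\ref{stab}), each of these stabilisers embeds in $Z(\Gamma)$. It is thus a directed union of free abelian groups of rank at most $c$, and has no homology above degree $c$. So $E^1_{i,j}=0$ for $i+j>k+c$, and
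$$H^{G'}_{rd}(E_k,S;W_r)=0.$$

By (A) there is a $G$-map $EG\to E_k$. It shows that $z_r$ is in the image of $H^{G'}_{rd}(E_k;W_r)$. By the exact sequence of the pair, $z_r$ is in the image of $H^{G'}_{rd}(S;W_r)$. Lemma \ref{vanishG} now gives $\langle u_1\cdots u_r,z_r\rangle=0$, contrary to (\ref{pair}). \qed

\section{Upper bounds for $\tc_r(\pi)$ via the centre}\label{secupper}

\subsection{}
The idea of dividing $\pi^r$ by the diagonal copy of the centre is Grant's \cite{Gr}. We give the details in the form that we need.

\begin{lemma}\label{corner}
Let $A\cong\Z^c$ be a central subgroup of a group $H$. If $\cd(H/A)<\infty$, then $\cd(H/A)\le\cd(H)-c$.
\end{lemma}

\begin{proof}
Let $q=\cd(H/A)$ and choose a module $L$ with $H^q(H/A;L)\ne0$. The top corner of the Hochschild--Serre spectral sequence gives
$$H^{q+c}(H;L)\cong H^q(H/A;H^c(A;L))\cong H^q(H/A;L)\neq0.\qedhere$$
\end{proof}

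\begin{proposition}\label{upper}
Let $\cd(\pi)=d$ and $Z=Z(\pi)$. If $\cd(\pi/Z)<\infty$, then $Z$ is finitely generated and $\tc_r(\pi)\le rd-\rk Z$ for all $r\ge2$.
\end{proposition}

\begin{proof}
Let $Z_0\subset Z$ be a finitely generated subgroup of full rank. The group $\pi/Z_0$ is of type ${\rm FP}_\infty$, since $\pi$ and $Z_0$ are. It is an extension of $\pi/Z$ by the countable locally finite group $Z/Z_0$, so its rational cohomological dimension is finite. By a result of Kropholler \cite{Kr}, a group with these two properties has a bound on the orders of its finite subgroups. Hence $Z/Z_0$ is finite, and $Z$ is finitely generated.

Let $Q$ be the quotient of $G$ by the diagonal copy of $Z$. It is an extension of $\pi/Z$ by $\pi^{r-1}$, so $\cd(Q)<\infty$. Lemma \ref{corner} gives $\cd(Q)\le k$, where $k=rd-\rk Z\geq 1$.

By (\ref{action}), the action of $G$ on $E_k$ factors through $Q$. If $k\ge2$, the obstructions to a $Q$-map $EQ\to E_k$ lie in the groups $H^{i+1}(Q;\pi_i(E_k))$ with $i\ge k$, and these are zero. If $k=1$, then $Q$ is free and we may take $EQ$ to be a tree, so again such a map exists. Compose it with a $G$-map $EG\to EQ$ and apply (A).
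\end{proof}

\subsection{Proof of Theorem \ref{resp}}
The formula follows from Theorem \ref{lower}(a) and Proposition \ref{upper}.

Suppose that $\pi$ is residually torsion-free nilpotent. It is then residually $p$ for every $p$, by Gruenberg's theorem. The centre $Z$ has finite rank, so there is a torsion-free nilpotent quotient $q:\pi\to H$ which is injective on $Z$: choose one for which $\rk q(Z)$ is maximal. Then $\pi/Z$ is an extension of the finitely generated nilpotent group $H/q(Z)$ by the subgroup $\ker q$ of $\pi$. So it has a subgroup of finite index with finite cohomological dimension.

If $g^m\in Z$ for some $m\geq1$, then $g$ is central in every torsion-free nilpotent quotient of $\pi$, and hence $g\in Z$. Thus $\pi/Z$ is torsion-free. Serre's theorem \cite[VIII.3]{Br} gives $\cd(\pi/Z)<\infty$. \qed

\subsection{Proof of Theorem \ref{linear}}
In a subgroup of $\GL_n(F)$, every centraliser is determined by its linear span in the space of matrices. So a chain of centralisers has at most $n^2$ members. As in \S\ref{prlower}, the centraliser $\Gamma$ of $V=V(\pi)$ has finite index, and $Z(\Gamma)=V$. We claim that $\Gamma/V$ has a subgroup $\pi_0/V$ of finite index with $\cd(\pi_0/V)<\infty$.

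Suppose first that $F$ has characteristic zero. The group $\Gamma/V$ acts faithfully by conjugation on the linear span of $\Gamma$. The theorem of Alperin and Shalen \cite{AS} says that a finitely generated linear group in characteristic zero has finite virtual cohomological dimension if the Hirsch lengths of its finitely generated unipotent subgroups are bounded. Every finitely generated nilpotent subgroup of $\Gamma/V$ is a quotient of a finitely generated nilpotent subgroup of $\Gamma$, whose Hirsch length is at most $d$. This proves the claim.

Suppose next that $F$ has positive characteristic. We may assume that $F$ is algebraically closed. The group $\Gamma$ preserves the simultaneous generalised eigenspaces of $V$. Taking the determinant on each of them gives a homomorphism from $\Gamma$ onto a finitely generated abelian group. If $v\in V$ has image of finite order, then all its eigenvalues are roots of unity. In positive characteristic this forces $v$ to have finite order, so $v=1$. Hence $V\cong\Z^c$ for some $c$, and there is a homomorphism $\chi:\Gamma\to\Z^c$ which is injective on $V$. The subgroup $\pi_0=V\times\ker\chi$ has finite index, and the claim follows.

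Now let $\pi'\subset\pi_0$ have finite index. Then $V(\pi')=V\cap\pi'=Z(\pi')$, and $\pi'/Z(\pi')$ embeds in $\pi_0/V$. Apply Theorem \ref{lower}(c) and Proposition \ref{upper} to $\pi'$. \qed

\begin{corollary}\label{monotone}
Let $f:M\to N$ be a map of degree one between closed oriented aspherical $n$-manifolds whose fundamental groups satisfy the hypotheses of Theorem \ref{resp}, possibly for different primes. Then $\tc_r(M)\ge\tc_r(N)$ for all large $r$.
\end{corollary}

\begin{proof}
The homomorphism $f_*$ is onto, so it maps the centre $Z$ of $\pi=\pi_1(M)$ into the centre of $\pi_1(N)$. By Theorem \ref{resp} it suffices to show that $A=Z\cap\ker f_*$ is trivial. The group $Z/A$ is free abelian of finite rank, so $\cd(\pi/A)<\infty$. By Lemma \ref{corner}, $\cd(\pi/A)\le n-\rk A$. Up to homotopy, $f$ factors through $K(\pi/A,1)$, and $f$ is nonzero on $H_n$. Hence $A=1$.
\end{proof}

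\section{Proof of Theorem \ref{degree}: maps of degree one}\label{secdegree}

\subsection{}
Our manifolds will be torus bundles over triangulated manifolds. Let $\Lambda=\{\pm1\}^s$, so that $B\Lambda=(\RP^\infty)^s$. Let $L_1,\dots,L_s$ be the tautological real line bundles, and put
$$e=\prod_{i=1}^s(1-L_i\otimes\C)\in K^0(B\Lambda).$$
This is the $K$-theory Euler class of $\bigoplus_iL_i\otimes\C$.

Let $B$ be a finite aspherical complex of dimension $b$, and let
$$\lambda=(\lambda_1,\dots,\lambda_s):\pi_1(B)\to\Lambda$$
be an epimorphism. We also write $\lambda$ for the corresponding map $B\to B\Lambda$. Let the $i$-th generator of $\Lambda$ act on the torus $(T^m)^s$ by inversion on the $i$-th factor. Denote the associated torus bundle over $B$ by $T_m(B)$. It is aspherical, with fundamental group $\pi=(\Z^m)^s\rtimes\pi_1(B)$.

\begin{lemma}\label{small}
Suppose that $B$ has subcomplexes $B_1,\dots,B_s$ such that $\lambda^*L_i$ is trivial over $B_i$, and each point of $B$ lies in all but at most $a$ of them. Then
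$$\tc_r(T_m(B))\le rb+(r-1)ms+ram.$$
\end{lemma}

\begin{proof}
Put $X=T_m(B)$. The space $X^r$ is the fibre product over $B^r$ of bundles $X_1,\dots,X_s$ with fibre $(T^m)^r$. A trivialisation of $\lambda^*L_i$ over $B_i$ identifies the part of $X_i$ over $B_i^r$ with $B_i^r\times(T^m)^r$. On this closed subset $T^m$ acts freely by diagonal translations. Collapse each orbit to a point, and call the resulting compact metrisable space $Y_i$. Let $Y$ be the fibre product of the $Y_i$ over $B^r$, and let $q:X^r\to Y$ be the natural surjection.

Each open cell of $B^r$ lies in at least $s-ra$ of the subcomplexes $B_i^r$. The part of $Y$ over it is the product of the cell and a torus of dimension at most $rms-m(s-ra)$. By the sum theorem for covering dimension,
$$\dim Y\le k:=rb+(r-1)ms+ram.$$

Each fibre of $q$ is a torus. After a choice of base paths, its fundamental group is contained in
$$\{(\mu_1v,\dots,\mu_rv):\ v\in(\Z^m)^s\}\subset\pi^r$$
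for some $\mu_1,\dots,\mu_r\in\Lambda$. Since $\lambda$ is onto, this subgroup is conjugate into $\Delta$. Each fibre has an open neighbourhood which can be deformed into it within $X^r$. As $q$ is a closed map, $Y$ is therefore covered by open sets whose preimages satisfy the condition in (B). This cover has a refinement consisting of $k+1$ families of pairwise disjoint open sets. Take the union of each family, pull it back to $X^r$, and apply (B).
\end{proof}

\begin{lemma}\label{large}
If $m$ is even and $\lambda^*e\ne0$ in $K^0(B)$, then $\tc_r(T_m(B))\ge rms-rb$.
\end{lemma}

\begin{proof}
Put $X=T_m(B)$. Let $\rho:X^r\to B^r$ be the projection and $\iota$ its zero section. Since $m$ is even, the vertical tangent bundle of $\rho$ has a complex structure. So there are Gysin maps in $K$-theory, and $\rho_!\iota_!={\rm id}$. The class $\tau=\iota_!(1)\in K^0(X^r)$ vanishes on the complement of the zero section, which has codimension $rms$. By general position, $\tau$ pulls back to zero on every complex of dimension less than $rms$.

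Let $L_{i,j}$ be the pull-back of $\lambda^*L_i$ from the $j$-th factor of $B^r$, and put $\xi=\bigoplus_iL_{i,1}\otimes L_{i,2}$. The Euler class $e'\in K^0(B^r)$ of $\xi\otimes\C$ restricts to $\lambda^*e$ on the first factor, so $e'\neq0$. Since $\rho_!(\rho^*e'\cdot\tau)=e'$, we have
\begin{equation}\label{nonzero}
\rho^*e'\cdot\tau\ne0.
\end{equation}

Let $k=\tc_r(X)$ and suppose that $k+rb<rms$. By (A) there is a $G$-map $\varphi:\widetilde X^r\to E_k$, where a tilde denotes the universal cover. Define $t_i:E_k\to[-1,1]$ on vertices by $t_i(y)=\lambda_i(y_2)$, and extend it linearly over the simplices. By (\ref{action}),
$$t_i(gx)=\lambda_i(g_1)\lambda_i(g_2)\,t_i(x).$$
Hence $(t_1\varphi,\dots,t_s\varphi)$ is a section of $\rho^*\xi$. Let $U_0\subset X^r$ be the open set on which this section is nonzero. The class $\rho^*e'$ vanishes on $U_0$. Let $U_1\subset X^r$ be the open set on which $|t_i\varphi|<1$ for all $i$. Clearly $X^r=U_0\cup U_1$.

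Consider $E^\circ=\{x\in E_k:|t_i(x)|<1\text{ for all }i\}$. This is the complement of an invariant subcomplex. It therefore retracts equivariantly onto a subcomplex $E'\subset E^\circ$ of the barycentric subdivision of $E_k$.

The normal subgroup $A=((\Z^m)^s)^r$ of $G$ acts freely on $E^\circ$. Indeed, let $(v_1,\dots,v_r)\in A$ fix a point of $E^\circ$. Then $v_j=y_jv_1y_j^{-1}$ for each vertex $y$ of the simplex carrying that point. In the $i$-th factor $\Z^m$ this gives $v_2^{(i)}=t_i(y)v_1^{(i)}$. Both signs $t_i(y)=\pm1$ occur among the vertices, so $v_1^{(i)}=0$ for all $i$. Thus every $v_j$ is zero.

Since $G/A$ acts freely on $\widetilde B^r$, the group $G$ acts freely on $E'\times\widetilde B^r$. The preimage of $U_1$ in $\widetilde X^r$ maps equivariantly to this complex. By the universal property of $\widetilde X^r=EG$, the inclusion $U_1\to X^r$ factors up to homotopy through $(E'\times\widetilde B^r)/G$. This complex has dimension at most $k+rb<rms$, so $\tau$ vanishes on $U_1$. It follows that $\rho^*e'\cdot\tau=0$, contrary to (\ref{nonzero}).
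\end{proof}

\subsection{The base manifolds}
We now show that a map of degree one can connect the situations of the two lemmas.

\begin{proposition}\label{bases}
For every $s\geq1$ there is a map $f:B'\to B$ of degree one between closed oriented aspherical manifolds, and an epimorphism $\lambda:\pi_1(B)\to\Lambda$, such that $\lambda^*e\neq0$ and $\lambda\circ f$ is homotopic to a map into the $3$-skeleton of $B\Lambda$.
\end{proposition}

\begin{proof}
Let $I\subset\Z\Lambda$ be the augmentation ideal, and let $\beta\in H^1(\Lambda;I)$ be the class of the cocycle $\mu\mapsto\mu-1$.

{\it Step 1: a finite complex.} Let $\mathcal E\to B\Lambda$ be the fibration with fibre $K(I^{\otimes4},3)$ and twisted $k$-invariant $\beta^4$. Then $\beta^4$ vanishes on $\mathcal E$, we have $\pi_1(\mathcal E)=\Lambda$, and $\mathcal E$ has a CW-model with finite skeleta.

Anderson and Hodgkin \cite{AH} proved that $K(\Z,3)$ has the mod $2$ $K$-theory of a point. Our fibre is a finite product of copies of $K(\Z,3)$, so
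$$K^*(B\Lambda;\Z/2)\cong K^*(\mathcal E;\Z/2).$$
By Atiyah's theorem \cite{At}, $K^0(B\Lambda)$ is the completed representation ring of $\Lambda$. Its reduced part is thus a free module over the $2$-adic integers, with basis the products $\prod_{i\in J}(1-L_i\otimes\C)$ for $J\ne\emptyset$. So $e$ is nonzero modulo $2$, and it remains nonzero on $\mathcal E$.

The mod $2$ $K$-groups of the skeleta of $\mathcal E$ are finite, so there is no $\lim^1$ term. Hence $e$ is nonzero on some finite skeleton $Y$, which we take of dimension at least $2$.

{\it Step 2: the manifold $B$.} By the finite form of the Kan--Thurston theorem \cite{Ma}, there is a finite aspherical complex $Y'$ and a map $Y'\to Y$ which is onto on $\pi_1$ and an isomorphism on homology. It is then an isomorphism on $K$-theory as well. Apply the Davis reflection trick \cite[Chapter 11]{Da} to a regular neighbourhood of $Y'$ in a Euclidean space. It gives a closed aspherical PL manifold $B$ which retracts onto $Y'$. The neighbourhood is orientable, so after passing to the orientation cover if necessary we may assume that $B$ is oriented. The composite
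$$\lambda:B\to Y'\to Y\to B\Lambda$$
is onto on $\pi_1$, and satisfies $\lambda^*e\ne0$ and $\lambda^*\beta^4=0$. Put $b=\dim B$.

{\it Step 3: the manifold $B'$.} Let $\widehat B\to B$ be the $\Lambda$-cover. Let $\Sigma$ be the join of four copies of $\Lambda$. It is a free $\Lambda$-complex of dimension $3$, it is $2$-connected, and $H_3(\Sigma)=I^{\otimes4}$. Consider the bundle
$$C=\widehat B\times_\Lambda\Sigma\to B.$$
By a theorem of Schwarz \cite{Sch}, its primary obstruction is $\pm\lambda^*\beta^4$. Its homology spectral sequence has two rows, and yields the exact sequence
$$H_b(C;\Z)\longrightarrow H_b(B;\Z)\xrightarrow{\ \cap\,\lambda^*\beta^4\ }H_{b-4}(B;I^{\otimes4}).$$
So $[B]$ lifts to $H_b(C;\Z)$.

Some odd multiple of any integral homology class is represented by a closed oriented smooth manifold; see \cite[\S15]{CF}. Hence there is a map from such a manifold to $C$ whose composite to $B$ has odd degree. The covering $\widehat B\to B$ has degree $2^s$, and it also lifts to $C$, since $\Lambda\subset\Sigma$.

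We combine these two maps of coprime degrees by a connected sum, as in \cite{Dr1}. Since $C$ is connected, suitable numbers of copies with suitable orientations give a closed connected oriented PL manifold $B''$ and a map $B''\to C$ whose composite to $B$ has degree one. Finally, hyperbolisation \cite{DJ} provides a closed oriented aspherical manifold $B'$ with a map $B'\to B''$ of degree one. Let $f$ be the composite $B'\to B''\to C\to B$.

Up to homotopy, the map $C\to B\to B\Lambda$ factors through the $3$-complex $\Sigma/\Lambda$. The same therefore holds for $\lambda\circ f$, and cellular approximation completes the proof.
\end{proof}

\subsection{}
Choose $s>6r/\varepsilon$, and take $f:B'\to B$ from Proposition \ref{bases}. Since $f$ has degree one, it is onto on $\pi_1$, and so is $\lambda\circ f$. For an even integer $m$ put
$$M=T_m(B'),\qquad N=T_m(B),\qquad n=b+ms.$$
These are closed oriented aspherical $n$-manifolds. The bundle map $M\to N$ covering $f$ has degree one. Choose $m$ so large that $2rb<\varepsilon n$. By Lemma \ref{large},
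$$\tc_r(N)\ge rn-2rb\ge(r-\varepsilon)n.$$

Give $(\RP^\infty)^s$ its product cell structure. A point of the $3$-skeleton has at most three coordinates different from the base point. Triangulate this skeleton compatibly with the cells, and let $g$ be a simplicial map from a subdivision of $B'$ into it which is homotopic to $\lambda\circ f$. Let $B_i\subset B'$ be the subcomplex on which the $i$-th coordinate of $g$ is the base point. These subcomplexes satisfy the hypothesis of Lemma \ref{small} with $a=3$. Hence
$$\tc_r(M)\le rb+(r-1)ms+3rm\le(r-1)n+b+\frac{3r}{s}\,n\le(r-1+\varepsilon)n.$$
This proves Theorem \ref{degree}. \qed

\section{The $\tc$-generating function}

\subsection{}
Farber and Oprea \cite{FO} introduced the series
$$\mathcal F_\pi(x)=\sum_{r\geq1}\tc_{r+1}(\pi)\,x^r.$$
Their conjecture (\ref{rec}) says that $(1-x)^2\mathcal F_\pi(x)$ is a polynomial whose value at $1$ is $\cd(\pi)$. For our groups we can confirm this and also identify the derivative at $1$.

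\begin{theorem}\label{gen}
Let $\pi$ be one of the following duality groups:
\begin{itemize}
\item[(1)] a subgroup $\pi'$ as in Theorem \ref{linear};
\item[(2)] a group as in Theorem \ref{resp}, for instance a residually torsion-free nilpotent one;
\item[(3)] a group with $V(\pi)=1$ which is linear or has a residually $p$ subgroup of finite index.
\end{itemize}
Then $\mathcal F_\pi(x)=P(x)/(1-x)^2$, where $P$ is an integer polynomial with
$$P(1)=\cd(\pi),\qquad P'(1)=\rk Z(\pi).$$
\end{theorem}

\begin{proof}
Put $d=\cd(\pi)$ and $c=\rk Z(\pi)$. In each case $\tc_r(\pi)=rd-c$ for large $r$. So $\mathcal F_\pi(x)$ differs from $d/(1-x)^2-c/(1-x)$ by an integer polynomial. Therefore $P(x)\equiv d+c(x-1)$ modulo $(1-x)^2$.
\end{proof}

\begin{example}
Let $M$ be the total space of a tower of fibre bundles, starting from a point, whose fibres are closed orientable surfaces of genus at least $2$. Then $\tc_r(M)=r\dim M$ for all large $r$, whatever the monodromy.

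We check by induction that $\pi=\pi_1(M)$ satisfies (3). Write $1\to H\to\pi\to Q\to1$, with $H$ a surface group. Since $V(H)$ and $V(Q)$ are trivial, so is $V(\pi)$. Since $Z(H)=1$, the group $\pi$ embeds in ${\rm Aut}(H)\times Q$. The automorphisms acting trivially on $H_1(H;\F_p)$ act through a $p$-group on each quotient of $H$ by a characteristic subgroup of $p$-power index. As $H$ is residually $p$, they form a residually $p$ subgroup of finite index in ${\rm Aut}(H)$. So $\pi$ has such a subgroup too.
\end{example}

\begin{example}
Let $M$ be a closed flat $n$-manifold with $b_1(M)=0$ whose holonomy is a $p$-group. Its fundamental group has trivial centre. It is residually $p$, as one sees by dividing by the multiples $p^jA$ of the translation lattice $A$. By Theorem \ref{resp},
$$\tc_r(M)=rn\quad\text{for } r>\dim H_1(M;\F_p),$$
although $M$ is covered by a torus, for which $\tc_r=(r-1)n$.
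\end{example}

\begin{example}\label{exthreshold}
Let $B$ be a wedge of $s\ge2$ circles, and let $\lambda$ send the $i$-th circle to the $i$-th generator of $\Lambda$. The fundamental group $\pi=\Z^s\rtimes F_s$ of $T_1(B)$ is a duality group of dimension $d=s+1$ with trivial centre. It embeds in $D_\infty^s\times F_s$, where $D_\infty$ is the infinite dihedral group, so it is residually $2$. Theorem \ref{resp} gives $\tc_r(\pi)=rd$ for $r>2s=\dim H_1(\pi;\F_2)$.

On the other hand, let $B_i$ be the union of all the circles except the $i$-th. Lemma \ref{small} with $a=1$ gives $\tc_r(\pi)\le rd-(s-r)$, which is less than $rd$ for $r<s$. So the threshold in Theorem \ref{resp} has the right order of magnitude.
\end{example}

\begin{example}\label{exklein}
The Klein bottle group is linear and residually $2$, and its centre is $\Z$. The quotient by the centre is $D_\infty$. Here $\tc_r=2r$ for all $r\ge3$; see \cite{GGG}. Hence the finiteness of $\cd(\pi/Z(\pi))$ is needed in Theorem \ref{resp}, and the passage to $\pi_0$ is needed in Theorem \ref{linear}.
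\end{example}

\subsection{}
Our results do not decide whether (\ref{rec}) holds for every closed aspherical manifold. If $\pi/Z(\pi)$ has torsion, Theorem \ref{lower} confines $rd-\tc_r(\pi)$, for large $r$, between $0$ and $\rk V(\pi)$, but in general it does not determine this number. We also do not know whether the inequality $\tc_r(\pi)\ge rd-\rk V(\pi)$ holds, for large $r$, for all duality groups.

\end{document}
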